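\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\krein}{Kre\u\i n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\Hs}{\mathcal H_s}
\newcommand{\G}{\mathcal G}
\newcommand{\Df}{\mathfrak D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bbm}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\begin{document}

\title[Conservative models on \krein\ spaces]{Conservative de Branges--Rovnyak models on \krein\ spaces: existence and a criterion for uniqueness}
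\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Kurula and Staffans showed that an operator Schur function on the right half-plane has a simple conservative realization of de Branges--Rovnyak type, and that it is unique up to unitary similarity. We allow the state space to be a \krein\ space and find the exact range of both assertions. The model exists if and only if the function is bounded on some right half-plane. It is unique if and only if the function is a coprime quotient of two Schur functions whose boundary spectra are uniformly separated, or equivalently, if and only if an indefinite Hautus inequality holds. Otherwise there is a continuum of non-similar simple conservative realizations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\U$ and $\Y$ be separable Hilbert spaces, and write $\C_\omega:=\{\re\lambda>\omega\}$ and $\C^+:=\C_0$. An analytic function $\varphi$ with values in $\mathcal L(\U;\Y)$ has the de Branges--Rovnyak kernel
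\begin{equation}\label{eq:kernel}
K_s(\mu,\mu_*,\lambda,\lambda_*):=\bbm{\dfrac{1-\varphi(\mu)\varphi(\lambda)^*}{\mu+\overline\lambda}&\dfrac{\varphi(\overline{\lambda_*})-\varphi(\mu)}{\mu-\overline{\lambda_*}}\\[3mm]
\dfrac{\varphi(\lambda)^*-\varphi(\overline{\mu_*})^*}{\mu_*-\overline\lambda}&\dfrac{1-\varphi(\overline{\mu_*})^*\varphi(\overline{\lambda_*})}{\mu_*+\overline{\lambda_*}}}.
\end{equation}
Suppose that $\varphi$ is a Schur function, i.e., analytic and contractive on $\C^+$. Then \cite[Thm.\ 1.1]{BKS} says that $K_s$ is the reproducing kernel of a Hilbert space $\Hs$ of pairs $x=\sbm{x_1\\x_2}$, and that the operator $\sbm{x\\u}\mapsto\sbm{z\\y}$ given by
\begin{equation}\label{eq:model}
\begin{aligned}
y&=\lim_{\re\eta\to+\infty}\big(\eta\,x_1(\eta)+\varphi(\eta)u\big),\\
\bbm{z_1(\mu)\\z_2(\mu_*)}&=\bbm{\mu\,x_1(\mu)\\-\mu_*x_2(\mu_*)}+\bbm{\varphi(\mu)\\1}u-\bbm{1\\\varphi(\overline{\mu_*})^*}y
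\end{aligned}
\end{equation}
is a simple conservative system node with transfer function $\varphi$. Its domain consists of the pairs for which the limit exists and $z\in\Hs$. Any other simple conservative realization on a Hilbert space is unitarily similar to this one.

The formulas \eqref{eq:kernel} and \eqref{eq:model} make sense without contractivity. We determine exactly when each half of the theorem survives if the state space may be a \krein\ space. From now on, a \emph{realization} of $\varphi$ is a system node with \krein\ state space whose transfer function equals $\varphi$ on some right half-plane; the terminology is explained in \S\ref{sec:nodes}.

\begin{thm}\label{thm:exist}
Let $\varphi$ be analytic on some right half-plane, with values in $\mathcal L(\U;\Y)$.
\begin{enumerate}
\item The function $\varphi$ has a conservative realization if and only if it is bounded on some right half-plane.
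\item In that case $K_s$, restricted to a suitable right half-plane, is the reproducing kernel of a \krein\ space $\Hs$ on which \eqref{eq:model}, with the domain described above, is a simple conservative realization of $\varphi$.
\item Every simple conservative realization of $\varphi$ is unitarily similar to a model of this form.
\end{enumerate}
\end{thm}

A kernel need not determine its \krein\ space, so uniqueness is a separate problem. Call a Schur function \emph{regular} on an open disk centered on $i\R$ if it continues analytically to the disk, has norm at most $2$ there, and is unitary at the points of $i\R$ in the disk. Our main result is the following.

\begin{thm}\label{thm:unique}
Let $\varphi$ be analytic and bounded on some right half-plane. The following conditions are equivalent:
\begin{enumerate}
\item Any two simple conservative realizations of $\varphi$ are unitarily similar.
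\item For some conservative realization $S$ of $\varphi$ there is a $c>0$ such that
\begin{equation}\label{eq:H}
c\|x\|^2\le\|z-\lambda x\|^2+\|u\|^2+\|y\|^2+\big|[x,x]\big|
\end{equation}
whenever $\sbm{z\\y}=S\sbm{x\\u}$ and $\lambda\in\C$.
\item There are Schur functions $\varphi_1$ and $\varphi_2$, with values in $\mathcal L(\U;\Y)$ and $\mathcal L(\U)$ respectively, and a $\delta>0$, such that:
\begin{enumerate}
\item on some right half-plane, $\varphi_2^{-1}$ exists and is bounded, and $\varphi=\varphi_1\varphi_2^{-1}$;
\item $\|\varphi_1(\lambda)v\|+\|\varphi_2(\lambda)v\|\ge\delta\|v\|$ for all $\lambda\in\C^+$ and $v\in\U$;
\item on each disk of radius $\delta$ centered on $i\R$, at least one of $\varphi_1$ and $\varphi_2$ is regular.
\end{enumerate}
\end{enumerate}
If these conditions hold, then every simple conservative realization satisfies \eqref{eq:H} for some $c>0$. If they fail, then $\varphi$ has a continuum of simple conservative realizations, no two of which are unitarily similar.
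\end{thm}

The Schur case is $\varphi_2=1$. Uniqueness can hold when $K_s$ has infinitely many squares of both signs, and it fails already for $\varphi(\lambda)=1/(\lambda+\frac12)$; see \S\ref{sec:recover}.

Most earlier work on indefinite state spaces concerns the disk. By a theorem of Azizov \cite{Az}, every operator function analytic at the origin is the characteristic function of a unitary colligation on a \krein\ space; see also \cite{DLS}, and \cite{ACS} for a recent co-isometric version. Theorem \ref{thm:exist} is a continuous-time counterpart, and its proof uses the same lifting lemma as \cite{DLS}. It cannot be read off from the disk case by a Cayley transformation, because the resulting operator need not generate a semigroup. For instance, $\sqrt\lambda$ has a realization in the disk picture but is excluded by Theorem \ref{thm:exist}.

Closely connected unitary colligations with the same characteristic function are in general only weakly isomorphic. \'Curgus, Dijksma, Langer and de Snoo \cite{CDLS} gave a sufficient condition for the weak isomorphism to be bounded. Uniqueness is classical for Pontryagin state spaces \cite{ADRS}; see \cite{Li} for later developments. Jonas \cite{Jo} studied representations of definitizable functions, and Emmel \cite{Em} built minimal models of scalar functions of bounded type from two de Branges spaces of opposite signs. Our realization in \S\ref{sec:cascade} has a similar form. For a Hermitian kernel with no operator acting on it, uniqueness of the \krein\ space is equivalent to a one-sided spectral gap of a Gram operator \cite{Ha,CG}. We shall see that such a gap is not necessary for uniqueness of realizations. We know of no earlier necessary and sufficient condition of the kind in Theorem \ref{thm:unique}.

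Several ideas in the proofs have other origins. Inequality \eqref{eq:H} combines the resolvent test for observability \cite{BZ,Mi} with the description of spectral points of definite type by approximate eigenvectors \cite{AJT}. The route from a finite cost condition to a coprime factorization is familiar in control theory \cite{Mk}.

Section \ref{sec:nodes} shows that conservative nodes are automatically well-posed. The state spaces are built in \S\ref{sec:state}, and Theorem \ref{thm:exist} is proved in \S\ref{sec:model}. Conditions (1) and (2) of Theorem \ref{thm:unique} are compared in \S\ref{sec:hautus}, and conditions (2) and (3) in \S\ref{sec:factor}. Special cases are collected in \S\ref{sec:recover}.

\section{Conservative system nodes on \krein\ spaces}\label{sec:nodes}

The letter $M$ denotes a constant which may change from line to line. Let $\X$ be a \krein\ space with inner product $[\cdot,\cdot]$. We fix a fundamental symmetry $J$ and use the norm $\|x\|^2=[x,Jx]$. A star denotes the adjoint with respect to $[\cdot,\cdot]$. The space $\W:=\U\oplus\Y$ of pairs $w=(u,y)$ carries its Hilbert norm and the form $[w,w']:=(u,u')-(y,y')$.

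System nodes and well-posed linear systems on $\X$ are those on the Hilbert space $(\X,\|\cdot\|)$; see \cite[\S\S4.6, 4.7, 6.2]{St}. In particular, the main operator $A$ of a node $S$ generates a $C_0$-semigroup. We work with the closed subspace
$$
V:=\left\{(z,x,w)\ \middle|\ w=(u,y),\ \sbm{z\\y}=S\sbm{x\\u}\right\}.
$$
Let $B$, $C$, $\varphi$ be the control operator, observation operator and transfer function of $S$. For $\lambda$ in the resolvent set $\rho(A)$, put
$$
h_\lambda:=(\lambda-A_{-1})^{-1}B,\qquad k_\lambda:=\big(C(\lambda-A)^{-1}\big)^*.
$$
Given $r\in\X$ and $u\in\U$, there is exactly one element of $V$ with input $u$ and $z-\lambda x=r$, namely the one with
\begin{equation}\label{eq:res}
x=h_\lambda u-(\lambda-A)^{-1}r,\qquad y=\varphi(\lambda)u-k_\lambda^*r.
\end{equation}
The adjoint $S^*$ is a system node with main operator $A^*$ and transfer function $\varphi(\overline\lambda)^*$. For $S^*$, the role of $h_{\overline\lambda}$ is played by $k_\lambda$.

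\begin{defn}
The node $S$ is \emph{conservative} if
$$
\bbm{z\\y}=S\bbm{x\\u}\quad\Longleftrightarrow\quad\bbm{-z\\u}=S^*\bbm{x\\y}.
$$
It is \emph{simple} if the ranges of $h_\lambda$ and $k_\lambda$, for $\lambda$ in a right half-plane, span a dense subspace of $\X$. Nodes $S$ and $S'$ are \emph{unitarily similar} if there is a bounded bijection $F:\X\to\X'$ which preserves the inner products and satisfies $(z,x,w)\in V\Leftrightarrow(Fz,Fx,w)\in V'$.
\end{defn}

On Hilbert spaces these are the usual notions; see \cite[\S2]{BKS} and \cite{MSW}. By analyticity, simplicity does not depend on the half-plane. Conservativity means that $V=V^\perp$ with respect to the form $[z,x']+[x,z']-[w,w']$. Thus any two elements of $V$ satisfy
\begin{equation}\label{eq:green}
[z,x']+[x,z']=[w,w'].
\end{equation}
Moreover, $V$ then contains
\begin{equation}\label{eq:eig}
\big(\lambda h_\lambda\nu,\,h_\lambda\nu,\,(\nu,\varphi(\lambda)\nu)\big)\quad\text{and}\quad
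\big(-\overline\lambda k_\lambda\gamma,\,k_\lambda\gamma,\,(\varphi(\lambda)^*\gamma,\gamma)\big)
\end{equation}
for $\nu\in\U$ and $\gamma\in\Y$.

A \emph{trajectory} on an interval is a pair $(x,w)$, with $x$ continuous and $w\in L^2_{\rm loc}$, such that
$$
\Big(x(t)-x(s),\ \int_s^tx,\ \int_s^tw\Big)\in V\qquad\text{for all }s<t.
$$
Since $V$ is closed, $(-\int\chi'x,\int\chi x,\int\chi w)\in V$ for smooth scalar $\chi$ of compact support. The same holds on $\R$ for $\chi$ of Gaussian decay if the trajectory grows at most exponentially. Similarly, the Laplace transforms of a trajectory on $\R^+$ satisfy $(\lambda\widehat x-x(0),\widehat x,\widehat w)\in V$ wherever they converge absolutely.

Let $S$ be conservative. Mollifying and using \eqref{eq:green}, we obtain for any two trajectories
\begin{equation}\label{eq:balance}
[x(t),x'(t)]-[x(s),x'(s)]=\int_s^t[w,w'].
\end{equation}
Reversing time and exchanging $u$ with $y$ turns the trajectories of $S$ into those of the conservative node $S^*$. We refer to this symmetry as \emph{time reversal}.

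\begin{lem}\label{lem:wp}
For a conservative node there are $M,\omega_0>0$ with the following properties:
\begin{enumerate}
\item Every trajectory satisfies, with $L^2=L^2(s,t)$,
\begin{equation}\label{eq:wp}
\sup_{[s,t]}\|x\|+\|w\|_{L^2}\le Me^{\omega_0(t-s)}\min\big\{\|x(s)\|+\|u\|_{L^2},\ \|x(t)\|+\|y\|_{L^2}\big\}.
\end{equation}
\item Any choice of $x(0)$ and $u\in L^2_{\rm loc}$ determines a unique trajectory on $\R^+$. Any choice of $x(0)$ and $y\in L^2_{\rm loc}$ determines a unique trajectory on $\R^-$.
\item For $\lambda\in\C_{\omega_0}$,
$$
\|(\lambda-A)^{-1}\|+\|\varphi(\lambda)\|\le M,\qquad \|h_\lambda\|+\|k_\lambda\|\le M(\re\lambda)^{-1/2}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $t-s\le1$ and $x_1\in\operatorname{dom}A^*$. The semigroup generated by $A^*$ gives, after time reversal, a trajectory $(x',(u',0))$ with $x'(t)=x_1$ and $\sup\|x'\|\le M\|x_1\|$. By \eqref{eq:balance}, $\|u'\|_{L^2}\le M\|x_1\|$. Pairing an arbitrary trajectory with this one in \eqref{eq:balance} gives
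$$
|[x(t),x_1]|\le M\big(\|x(s)\|+\|u\|_{L^2}\big)\|x_1\|.
$$
This bounds $\|x(t)\|$, and then \eqref{eq:balance} bounds $\|y\|_{L^2}$. Iteration and time reversal yield \eqref{eq:wp}.

A classical trajectory exists whenever $u\in C^2$ and $\sbm{x(0)\\u(0)}\in\operatorname{dom}S$; see \cite[\S4.7]{St}. Such data are dense, so assertion two follows from \eqref{eq:wp}.

Finally, apply \eqref{eq:wp} on $[0,1]$ to the trajectory $e^{\lambda t}(h_\lambda\nu,(\nu,\varphi(\lambda)\nu))$. With $\sigma=\re\lambda$ and $\beta=\|e^{\lambda t}\|_{L^2(0,1)}\le e^\sigma/\sqrt{2\sigma}$, we get
$$
e^\sigma\|h_\lambda\nu\|+\beta\|\varphi(\lambda)\nu\|\le M\big(\|h_\lambda\nu\|+\beta\|\nu\|\big).
$$
For $e^\sigma\ge2M$ this bounds $h_\lambda$ and $\varphi(\lambda)$ as claimed. Time reversal bounds $k_\lambda$, and the resolvent bound holds for every semigroup generator. It remains to enlarge $\omega_0$.
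\end{proof}

We also need a converse.

\begin{lem}\label{lem:gen}
Suppose that, for a well-posed linear system on $\X$, each operator
$$
\Sigma_t:\X\oplus L^2(0,t;\U)\to\X\oplus L^2(0,t;\Y),\qquad(x(0),u)\mapsto(x(t),y),
$$
is unitary in the \krein\ space sense. Then the system is generated by a conservative node.
\end{lem}

\begin{proof}
The system is generated by a node $S$, and the operators $\Sigma_t^*$, with time reflected on $(0,t)$, are generated by $S^*$; see \cite[\S\S4.6, 6.2]{St}. Each element of $\operatorname{dom}S$ is the initial value of a classical trajectory. Differentiating the isometry of $\Sigma_t$ at $t=0$ and polarizing, we find $V\subset V^\perp$. The same argument for $S^*$ gives $V^\perp\subset V^{\perp\perp}=V$.
\end{proof}

\section{The state spaces of the conservative models}\label{sec:state}

Let $\varphi$ be bounded on $\C_\omega$, where $\omega>0$. Let $\Df$ be the causal shift-invariant operator from $e^{\omega t}L^2(\R;\U)$ to $e^{\omega t}L^2(\R;\Y)$ with symbol $\varphi$. Its adjoint $\Df^*$ for the unweighted pairing is an anticausal operator from $e^{-\omega t}L^2(\R;\Y)$ to $e^{-\omega t}L^2(\R;\U)$.

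Let $E$ be the Hilbert space of pairs $\xi=(a,b)$, with $a:\R^-\to\U$ and $b:\R^+\to\Y$, such that $e^{\omega|t|}a$ and $e^{\omega|t|}b$ lie in $L^2$. Extending $a$ and $b$ by zero, we define a bounded Hermitian form $q$ on $E$ by
$$
q(\xi,\xi):=\int_{-\infty}^0\big(\|a\|^2-\|\Df a\|^2\big)+\int_0^\infty\big(\|b\|^2-\|\Df^*b\|^2\big)+2\re\int_0^\infty(\Df a,b).
$$
To each $p=(a,b)\in e^{\omega t}L^2(\R;\U)\times e^{-\omega t}L^2(\R;\Y)$ we attach a signal and a continuous path in $E$:
$$
w_p=(u_p,y_p):=(a+\Df^*b,\ \Df a+b),\qquad
\xi_p(t):=\big(a(t+\cdot)|_{\R^-},\ b(t+\cdot)|_{\R^+}\big).
$$

\begin{lem}\label{lem:free}
For $t>0$, the rule $(\xi_p(0),u_p|_{(0,t)})\mapsto(\xi_p(t),y_p|_{(0,t)})$ defines a bounded bijection of $E\oplus L^2(0,t;\U)$ onto $E\oplus L^2(0,t;\Y)$. This map and its inverse are uniformly bounded for $t\le1$. Moreover,
\begin{equation}\label{eq:qbal}
\frac{d}{dt}\,q(\xi_p(t),\xi_p(t))=\|u_p(t)\|^2-\|y_p(t)\|^2.
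\end{equation}
\end{lem}

\begin{proof}
The vector $\xi_p(0)$ determines $b$, and hence $\Df^*b$, on $\R^+$. Prescribing $u_p$ on $(0,t)$ is therefore the same as prescribing $a=u_p-\Df^*b$ there. These data determine $\xi_p(t)$ and $y_p|_{(0,t)}$ boundedly. The inverse is obtained in the same way from $b=y_p-\Df a$.

By causality,
$$
\int_t^\infty\big(\Df(1_{(-\infty,t)}a),b\big)=\int_{-\infty}^t\big((a,\Df^*b)-(\Df a,b)\big).
$$
The derivative in \eqref{eq:qbal} is thus
$$
\|a\|^2-\|\Df a\|^2-\|b\|^2+\|\Df^*b\|^2+2\re\big((a,\Df^*b)-(\Df a,b)\big),
$$
which equals $\|u_p\|^2-\|y_p\|^2$.
\end{proof}

Adapting a term from \cite{BKS}, we call a bounded operator $W:E\to\X$ a \emph{bilateral input map} of a conservative realization $S$ if $(W\xi_p,w_p)$ is a trajectory of $S$ for every $p$.

\begin{lem}\label{lem:W}
Every conservative realization of $\varphi$ has a bilateral input map if $\omega$ is large enough. Any bilateral input map satisfies $[W\xi,W\xi']=q(\xi,\xi')$ and, for large $\re\lambda$,
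\begin{equation}\label{eq:Wexp}
W(e^{\lambda t}\nu,0)=h_\lambda\nu,\qquad W(0,e^{-\overline\lambda t}\gamma)=k_\lambda\gamma.
\end{equation}
The realization is simple if and only if $W$ has dense range.
\end{lem}

\begin{proof}
Take $\omega>\omega_0$. For $a$ of compact support, consider the trajectory with input $a$ which vanishes near $-\infty$. Its output is $\Df a$, by Laplace transformation and \eqref{eq:res}. Define $W(a|_{\R^-},0)$ to be its state at time zero. Splitting $a$ into pieces on unit intervals, we see from \eqref{eq:wp} that this map is bounded. Define $W(0,b)$ by time reversal, and extend by linearity and continuity.

Now let $W$ be any bilateral input map. By \eqref{eq:balance} and \eqref{eq:qbal}, the difference
$$
[W\xi_p(t),W\xi_{p'}(t)]-q(\xi_p(t),\xi_{p'}(t))
$$
is constant in $t$. If $p=(a,0)$ or $p=(0,b)$ has compact support, then the difference vanishes near $-\infty$ or near $+\infty$, respectively. Such $p$ span a dense set, so $W$ preserves the forms.

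If $p=(e^{\lambda t}\nu1_{(-\infty,1)},0)$, then $\xi_p(t)=e^{\lambda t}\xi_p(0)$ for $t<1$. Hence $x=W\xi_p(0)$ belongs to an element of $V$ with $z=\lambda x$ and $u=\nu$, and \eqref{eq:res} gives $x=h_\lambda\nu$. The second formula follows by time reversal. The exponentials in \eqref{eq:Wexp} span a dense subspace of $E$, which proves the last claim.
\end{proof}

The next result will give both existence and non-uniqueness.

\begin{prop}\label{prop:renorm}
Let $N$ be a continuous Hilbert seminorm on $E$ such that $|q(\xi,\xi')|\le N(\xi)N(\xi')$. Assume that for all $p$ and all $0<t\le1$,
\begin{equation}\label{eq:adm}
M^{-1}\big(N(\xi_p(0))+\|u_p\|\big)\le N(\xi_p(t))+\|y_p\|\le M\big(N(\xi_p(0))+\|u_p\|\big),
\end{equation}
where the signal norms are taken in $L^2(0,t)$. Then $\varphi$ has a simple conservative realization with a bilateral input map $W_N$ satisfying
\begin{equation}\label{eq:midpoint}
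\|W_N\xi\|^2\le N(\xi)\sup_{N(\eta)\le1}|q(\xi,\eta)|\le N(\xi)^2.
\end{equation}
\end{prop}

\begin{proof}
Let $H$ be the Hausdorff completion of $(E,N)$, and write $q=\langle G\cdot,\cdot\rangle_H$. Let $\X_N$ be the Hausdorff completion of $H$ in the seminorm $\langle|G|\xi,\xi\rangle^{1/2}$. With the inner product induced by $q$, this is a \krein\ space, and $\operatorname{sgn}G$ induces a fundamental symmetry. The canonical map $W_N:E\to\X_N$ has dense range. It satisfies \eqref{eq:midpoint} because $\langle|G|\xi,\xi\rangle\le\|G\xi\|_H\|\xi\|_H$.

By \eqref{eq:adm}, the map in Lemma \ref{lem:free} induces a bounded bijection
$$
\Sigma:H\oplus L^2(0,t;\U)\to H\oplus L^2(0,t;\Y).
$$
Let $G_1$ and $G_2$ be the operator $G\oplus1$ on these two spaces, and let $\dagger$ denote the Hilbert space adjoint. By \eqref{eq:qbal}, $G_2\Sigma=(\Sigma^{-1})^\dagger G_1$. Therefore
$$
\big(\Sigma^\dagger|G_2|\Sigma\big)^2\le\|\Sigma\|^2\,\Sigma^\dagger G_2^2\Sigma\le\|\Sigma\|^2\|\Sigma^{-1}\|^2G_1^2.
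$$
The square root is operator monotone, so $\Sigma^\dagger|G_2|\Sigma\le\|\Sigma\|\|\Sigma^{-1}\|\,|G_1|$. (This is the lifting lemma of \krein, Reid, Lax and Dieudonn\'e, as used in \cite{DLS}.) The same estimate applies to $\Sigma^{-1}$. Hence $\Sigma$ induces a \krein\ space unitary
$$
\Sigma_t:\X_N\oplus L^2(0,t;\U)\to\X_N\oplus L^2(0,t;\Y),
$$
uniformly bounded for $t\le1$.

On the dense set of data coming from $E$, the maps $\Sigma_t$ are causal, obey the concatenation law and produce continuous states. By the uniform bound, they define a well-posed linear system. Lemma \ref{lem:gen} provides a conservative node for it, and $W_N$ is a bilateral input map by construction. Taking $p=(a,0)$ with $a$ supported in $\R^+$ shows that the transfer function is $\varphi$. Simplicity follows from Lemma \ref{lem:W}.
\end{proof}

\section{The conservative simple functional models}\label{sec:model}

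We next identify each simple conservative realization with a space of functions. The argument is close to that in \cite[\S4]{BKS}.

\begin{prop}\label{prop:model}
Let $S$ be a simple conservative realization of $\varphi$. For $\mu,\mu_*$ in a sufficiently small right half-plane, put
$$
\Lambda x=\bbm{x_1\\x_2},\qquad x_1(\mu):=k_\mu^*x,\qquad x_2(\mu_*):=h_{\overline{\mu_*}}^*x.
$$
Then $\Lambda$ is injective, and $\Hs:=\Lambda\X$, with the transported inner product, is a \krein\ space with reproducing kernel $K_s$. The operator $\Lambda$ is a unitary similarity between $S$ and \eqref{eq:model}.
\end{prop}

\begin{proof}
Injectivity is equivalent to simplicity. The reproducing kernel of $\Hs$ is
$$
\bbm{k_\mu^*\\h_{\overline{\mu_*}}^*}\bbm{k_\lambda&h_{\overline{\lambda_*}}},
$$
and this equals $K_s$ by \eqref{eq:green} applied to the elements \eqref{eq:eig}. Pairing $(z,x,w)\in V$ with \eqref{eq:eig} gives
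\begin{equation}\label{eq:two}
z_1(\mu)-\mu x_1(\mu)=\varphi(\mu)u-y,\qquad z_2(\mu_*)+\mu_*x_2(\mu_*)=u-\varphi(\overline{\mu_*})^*y.
\end{equation}
By Lemma \ref{lem:wp}, $z_1(\eta)\to0$ as $\re\eta\to+\infty$. Thus \eqref{eq:model} holds.

Conversely, suppose that $x,z\in\X$ and $(u,y)$ satisfy \eqref{eq:two}. Fix $\alpha$ in the half-plane, and subtract the element of $V$ which has the same $u$ and the same $z-\alpha x$. We are left with a solution of \eqref{eq:two} with $u=0$ and $z=\alpha x$. Setting $\mu=\alpha$ gives $y=0$. Then $x_1=0$ and $x_2=0$, so $x=0$. Hence the original triple lies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Boundedness is necessary by Lemma \ref{lem:wp}. If $\varphi$ is bounded on $\C_\omega$, then by Lemma \ref{lem:free} a suitable multiple of the norm of $E$ satisfies the hypotheses of Proposition \ref{prop:renorm}. So a simple conservative realization exists, and Proposition \ref{prop:model} gives the remaining assertions.
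\end{proof}

\begin{cor}\label{cor:similar}
Two simple conservative realizations with bilateral input maps $W'$ and $W''$ on $E$ are unitarily similar if and only if the seminorms $\|W'\xi\|$ and $\|W''\xi\|$ are equivalent.
\end{cor}

\begin{proof}
A unitary similarity $F$ carries $h'_\lambda,k'_\lambda$ to $h''_\lambda,k''_\lambda$, so $FW'=W''$ by \eqref{eq:Wexp}. Conversely, if the seminorms are equivalent, then $W'\xi\mapsto W''\xi$ extends to a unitary $F$ by Lemma \ref{lem:W}. By \eqref{eq:Wexp}, $\Lambda''F=\Lambda'$, and Proposition \ref{prop:model} shows that $F$ is a unitary similarity.
\end{proof}

\section{A sharp uniqueness result}\label{sec:hautus}

\subsection{The Hautus inequality implies uniqueness}

In this subsection, $S$ is a conservative realization which satisfies \eqref{eq:H}. It need not be simple. We integrate \eqref{eq:H} by means of a Gaussian time-frequency transform.

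Put $\varepsilon:=c/8$ and $g(t):=e^{-\varepsilon t^2}$. For $(s,\tau)\in\R^2$, let
$$
\chi(t)=\chi_{s,\tau}(t):=g(t)g(t-s)e^{-i\tau t},\qquad f_\chi:=\int_\R\chi f,\qquad dm:=\frac{ds\,d\tau}{2\pi\|g\|_{L^2}^2}.
$$
For Hilbert space valued $f$ of at most exponential growth, Plancherel's theorem in $\tau$ gives
\begin{equation}\label{eq:planch}
\int\|f_\chi\|^2\,dm=\int_\R g^2\|f\|^2.
\end{equation}

\begin{lem}\label{lem:fbi}
Every trajectory of $S$ on $\R$ of at most exponential growth satisfies
\begin{equation}\label{eq:fbi}
\frac c2\int_\R g^2\|x\|^2\le\int_\R g^2\|w\|^2+\int\big|[x_\chi,x_\chi]\big|\,dm.
\end{equation}
\end{lem}

\begin{proof}
With $\lambda:=2\varepsilon s+i\tau$ we have $-\chi'=\lambda\chi+4\varepsilon(t-s)\chi$. Hence
$$
(\lambda x_\chi+r,\,x_\chi,\,w_\chi)\in V,\qquad r:=\int_\R4\varepsilon(t-s)\chi(t)x(t)\,dt.
$$
Since $\int s^2g(s)^2ds=\|g\|_{L^2}^2/(4\varepsilon)$, Plancherel's theorem gives
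$$
\int\|r\|^2dm=4\varepsilon\int_\R g^2\|x\|^2=\frac c2\int_\R g^2\|x\|^2.
$$
Now integrate \eqref{eq:H} against $dm$ and use \eqref{eq:planch}.
\end{proof}

\begin{prop}\label{prop:unique}
Any two simple conservative realizations of $\varphi$ are unitarily similar.
\end{prop}

\begin{proof}
Let $S'$ be a simple conservative realization. Take $\omega$ so large that $S$ and $S'$ have bilateral input maps $W$ and $W'$. Given $\xi=(a,b)\in E$, extend $a$ to $\R^+$ by $-\Df^*b$, and extend $b$ to $\R^-$ by $-\Df a$. This gives a $p$ with $\xi_p(0)=\xi$, with $u_p=0$ on $\R^+$, and with $y_p=0$ on $\R^-$.

Put $x:=W\xi_p$ and $x':=W'\xi_p$. Both $W$ and $W'$ preserve $q$, so
$$
\big|[x_\chi,x_\chi]\big|=\big|[x'_\chi,x'_\chi]\big|\le\|x'_\chi\|^2.
$$
By \eqref{eq:fbi}, \eqref{eq:planch}, and \eqref{eq:wp} for $S'$,
$$
\frac c2\int_\R g^2\|x\|^2\le\int_\R g^2\big(\|w_p\|^2+\|x'\|^2\big)\le M\|x'(0)\|^2.
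$$
By \eqref{eq:wp} for $S$, we have $\|x(0)\|\le M(\|x(t)\|+\|y_p\|_{L^2(0,1)})$ for $0\le t\le1$. Hence $\|W\xi\|\le M\|W'\xi\|$.

Thus $W'\xi\mapsto W\xi$ extends to a bounded operator $F:\X'\to\X$ which preserves the inner products. It is bounded below, since
$$
\|x'\|^2=[Fx',FJ'x']\le\|F\|\,\|Fx'\|\,\|x'\|.
$$
So $\|W'\xi\|$ is equivalent to $\|W\xi\|$. This applies to any two simple realizations with a common large $\omega$, and Corollary \ref{cor:similar} completes the proof.
\end{proof}

\subsection{Failure of the inequality implies non-uniqueness}

If a conservative node satisfies \eqref{eq:H} for no $c>0$, then there are $(z_n,x_n,w_n)\in V$ and $\lambda_n\in\C$ with
\begin{equation}\label{eq:seq}
\|x_n\|=1,\qquad r_n:=z_n-\lambda_nx_n\to0,\qquad w_n\to0,\qquad[x_n,x_n]\to0.
\end{equation}

\begin{lem}\label{lem:seq}
In \eqref{eq:seq}, the sequence $\re\lambda_n$ is bounded. If the node is simple, then $x_n\to0$ weakly.
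\end{lem}

\begin{proof}
If $\re\lambda_n>\omega_0$, then \eqref{eq:res} and Lemma \ref{lem:wp} give $1\le M(\|r_n\|+\|w_n\|)$. This happens for only finitely many $n$. Time reversal gives the lower bound. Pairing with \eqref{eq:eig} shows that
$$
(\lambda_n+\overline\alpha)[x_n,h_\alpha\nu]\to0\quad\text{and}\quad(\lambda_n-\alpha)[x_n,k_\alpha\gamma]\to0.
$$
For large $\re\alpha$ the scalar factors are bounded away from zero, and simplicity gives the weak convergence.
\end{proof}

\begin{prop}\label{prop:many}
If some simple conservative realization $S$ of $\varphi$ satisfies \eqref{eq:H} for no $c>0$, then $\varphi$ has a continuum of simple conservative realizations, no two of which are unitarily similar.
\end{prop}

\begin{proof}
Take a sequence as in \eqref{eq:seq} and put $\kappa:=\sup|\re\lambda_n|$. Choose $\omega>\kappa$ so large that $S$ has a bilateral input map $W$.

\emph{Step 1: a sparse subsequence.} After passing to a subsequence, indexed by $n\ge1$, we can find $e_n,f_n\in WE$ such that
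\begin{equation}\label{eq:sparse}
\begin{gathered}
\|r_n\|+\|w_n\|<4^{-n},\qquad\|e_n-x_n\|<2^{-n-1},\qquad\|f_n-Jx_n\|<2^{-n-1},\\
|[e_n,x_m]|<4^{-m}\ \text{ for all }m,n,\qquad|[f_n,x_m]|<4^{-m}\ \text{ for }m\ne n.
\end{gathered}
\end{equation}
Indeed, at stage $n$ we use \eqref{eq:seq} and weak convergence to choose $x_n$ so that:
\begin{itemize}
\item $\|r_n\|+\|w_n\|$ and $|[x_n,x_n]|$ are less than $4^{-n}$;
\item $|[e_m,x_n]|$ and $|[f_m,x_n]|$ are less than $4^{-n}$ for $m<n$;
\item $|[x_n,x_m]|$ and $|[Jx_n,x_m]|$ are less than $4^{-m}$ for $m<n$.
\end{itemize}
Then we choose $e_n$ and $f_n$ in the dense set $WE$, sufficiently close to $x_n$ and $Jx_n$.

\emph{Step 2: new seminorms.} For $I\subset\mathbb N$, put
$$
\|x\|_I^2:=\|x\|^2+\sum_{n\in I}4^n|[x,x_n]|^2,\qquad N_I(\xi):=\|W\xi\|_I.
$$
Along any trajectory, \eqref{eq:green} gives
$$
\frac d{dt}[x,x_n]=-\overline{\lambda_n}[x,x_n]-[x,r_n]+[w,w_n].
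$$
Hence, for $s$ and $t$ in either order,
\begin{equation}\label{eq:ode}
2^n|[x(t),x_n]|\le e^{\kappa|t-s|}\,2^n|[x(s),x_n]|+2^{-n}\left|\int_s^te^{\kappa|t-\theta|}\big(\|x(\theta)\|+\|w(\theta)\|\big)\,d\theta\right|.
\end{equation}

Let $\xi=(a,0)\in E$, and apply this to the trajectory $(W\xi_p,w_p)$ with $p=(a,0)$. For $s\le0$ we have $\|x(s)\|\le Me^{\omega s}\|\xi\|$, and also $\|e^{-\omega\theta}w_p\|_{L^2(\R^-)}\le M\|\xi\|$. Setting $t=0$ and letting $s\to-\infty$, we get
$$
2^n|[W\xi,x_n]|\le M2^{-n}\|\xi\|.
$$
The case $\xi=(0,b)$ is symmetric. Thus $N_I$ is continuous on $E$.

Taking $\ell^2$-norms over $n\in I$ in \eqref{eq:ode} and using \eqref{eq:wp}, we obtain \eqref{eq:adm} for $N_I$. Clearly $N_I$ majorizes $q$. Proposition \ref{prop:renorm} now gives a simple conservative realization $S_I$ with a bilateral input map $W_I$.

\emph{Step 3: comparison.} Write $e_n=W\xi_n$ and $f_n=W\eta_n$. By \eqref{eq:sparse}, $N_I(\xi_n)\le2$ for all $n$, and $N_I(\eta_n)\le2$ for $n\notin I$. Also $|q(\xi_n,\eta_n)|\ge\frac14$, because $[x_n,Jx_n]=1$.

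If $n\in I$, then
$$
|[x,e_n]|\le|[x,x_n]|+2^{-n-1}\|x\|\le2^{1-n}\|x\|_I.
$$
So \eqref{eq:midpoint} gives $\|W_I\xi_n\|^2\le2^{2-n}$. If $n\notin I$, then \eqref{eq:midpoint} gives
$$
\|W_I\xi_n\|\ge\frac{|q(\xi_n,\eta_n)|}{\|W_I\eta_n\|}\ge\frac18.
$$
By Corollary \ref{cor:similar}, $S_I$ and $S_{I'}$ can be unitarily similar only if $I$ and $I'$ differ by a finite set. There is a continuum of subsets of $\mathbb N$ modulo finite sets.
\end{proof}

Together with Theorem \ref{thm:exist}, Propositions \ref{prop:unique} and \ref{prop:many} prove the equivalence of (1) and (2) in Theorem \ref{thm:unique}, as well as its last two assertions.

\section{Separated Schur factorizations}\label{sec:factor}

It remains to prove that (2) and (3) are equivalent. We use three classical facts about separable Hilbert spaces, transferred from the disk to the half-plane.
\begin{itemize}
\item[(F1)] A closed subspace of $H^2(\C^+;\W)$ which is invariant under multiplication by scalar $H^\infty$ functions equals $\Theta H^2(\C^+;\U')$, where $\U'$ is a Hilbert space and $\Theta\in H^\infty$ has isometric boundary values. This is the Beurling--Lax--Halmos theorem; see \cite[Ch.\ V]{NF}.
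\item[(F2)] A measurable operator function $P$ on $i\R$ with $\frac12\le P\le1$ equals $\Psi^*\Psi$ a.e., where $\Psi,\Psi^{-1}\in H^\infty$; see \cite[Ch.\ V]{NF}.
\item[(F3)] If the transfer function of a simple conservative node on a Hilbert space is regular on a disk centered at $i\tau$, then $i\tau\in\rho(A)$. This is \cite[Thm.\ VI.4.1]{NF}, applied to the Cayley transform of the node.
\end{itemize}
We normalize $H^2$ so that the Laplace transformation is unitary.

\subsection{From the Hautus inequality to a factorization}

Let $S$ be a conservative realization which satisfies \eqref{eq:H}, where we may assume that $c\le1$. For $\lambda\in\C^+$, put
$$
\G(\lambda):=\{w\in\W\mid(\lambda x,x,w)\in V\text{ for some }x\in\X\}.
$$
For large $\re\lambda$ this is the graph of $\varphi(\lambda)$. We begin with a finite cost property.

\begin{lem}\label{lem:cost}
There is an $M$ such that:
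\begin{enumerate}
\item $\|x(0)\|\le M\|w\|_{L^2(\R^\pm)}$ for each trajectory on $\R^\pm$ which vanishes near $\pm\infty$;
\item for each $x_0\in\X$ there is a trajectory on $\R^+$ with $x(0)=x_0$ and $\|w\|_{L^2(\R^+)}\le M\|x_0\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Inequality \eqref{eq:H} is invariant under time reversal, so in assertion one it suffices to treat $\R^+$. Put $L:=\|w\|_{L^2(\R^+)}$, and extend the trajectory to $\R^-$ with $y=0$. By \eqref{eq:wp}, $\int_{\R^-}g^2\|w\|^2\le M\|x(0)\|^2$.

For each $\chi$, the map $\theta\mapsto\big(x(\theta+\cdot)_\chi,\,w(\theta+\cdot)_\chi\big)$ is a trajectory whose state tends to zero as $\theta\to+\infty$. So for $T>0$, \eqref{eq:balance} gives
$$
\big|[x(T+\cdot)_\chi,x(T+\cdot)_\chi]\big|\le\int_T^\infty\|w(\theta+\cdot)_\chi\|^2\,d\theta.
$$
Applying \eqref{eq:fbi} to $x(T+\cdot)$ and using \eqref{eq:planch}, we obtain
$$
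\frac c2\int_\R g(t-T)^2\|x(t)\|^2dt\le\int_\R\Big(g(t-T)^2+\int_T^\infty g(t-\theta)^2d\theta\Big)\|w(t)\|^2dt.
$$
The factor in parentheses is bounded, and for $t<0$ it is at most $Mg(T)^2g(t)^2$. Therefore, with $M$ independent of $T$,
$$
\int_T^{T+1}\|x\|^2\le M\big(L^2+g(T)^2\|x(0)\|^2\big).
$$
Combining this with \eqref{eq:wp} yields
$$
\|x(0)\|^2\le Me^{2\omega_0T}\big(L^2+g(T)^2\|x(0)\|^2\big).
$$
Since $e^{\omega_0T}g(T)\to0$, a fixed large $T$ proves assertion one.

By assertion one and the Hahn--Banach theorem, there is a $w=(u,y)$ with $\|w\|_{L^2(\R^+)}\le M\|x_0\|$ such that
\begin{equation}\label{eq:HB}
[x'(0),x_0]+\int_0^\infty[w',w]=0
\end{equation}
for all trajectories $(x',w')$ on $\R^+$ which vanish near $+\infty$. Let $\tilde y$ be the output of the trajectory with initial state $x_0$ and input $u$. By \eqref{eq:balance}, the pair $(u,\tilde y)$ also satisfies \eqref{eq:HB}. By Lemma \ref{lem:wp}, every compactly supported $L^2$ function occurs as $y'$. Hence $y=\tilde y$.
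\end{proof}

\begin{lem}\label{lem:theta}
There are a Hilbert space $\U'$, a function $\Theta\in H^\infty(\C^+;\mathcal L(\U';\W))$ with isometric boundary values, and an $M$, such that
$$
\Theta(\lambda)\,\U'=\G(\lambda)\quad\text{and}\quad\|v\|\le M\|\Theta(\lambda)v\|,\qquad\lambda\in\C^+,\ v\in\U'.
$$
\end{lem}

\begin{proof}
Let $\mathfrak M$ consist of all $F\in H^2(\C^+;\W)$ such that $F(\zeta)$ lies in the graph of $\varphi(\zeta)$ for large $\re\zeta$. By analyticity, one fixed half-plane serves for all $F$, so $\mathfrak M$ is closed. By (F1), $\mathfrak M=\Theta H^2(\C^+;\U')$.

Each $F\in\mathfrak M$ equals $\widehat w$ for a trajectory with $x(0)=0$ and $w\in L^2(\R^+)$. Extending this trajectory by zero, we see from Lemma \ref{lem:cost} that its state is bounded. Laplace transformation then gives $F(\lambda)\in\G(\lambda)$ for every $\lambda\in\C^+$. Thus $\Theta(\lambda)\U'\subset\G(\lambda)$.

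Conversely, let $(\lambda x_0,x_0,w_0)\in V$ with $\sigma:=\re\lambda>0$. We claim that
$$
\|x_0\|\le M\sigma^{-1/2}\|w_0\|.
$$
For $\sigma>\omega_0$ this is in Lemma \ref{lem:wp}. For $\sigma\le\omega_0$ it follows from \eqref{eq:H} and the identity $2\sigma[x_0,x_0]=[w_0,w_0]$.

Take a trajectory $(x,w)$ starting from $x_0$ as in Lemma \ref{lem:cost}, and put
$$
F(\zeta):=\frac{2\sigma}{\zeta+\overline\lambda}\big(w_0-(\zeta-\lambda)\widehat w(\zeta)\big).
$$
For large $\re\zeta$, subtract $(\zeta-\lambda)(\zeta\widehat x-x_0,\widehat x,\widehat w)\in V$ from $(\lambda x_0,x_0,w_0)$. The first component of the result is $\zeta$ times the second, so $F(\zeta)\in\G(\zeta)$. Moreover, $F(\lambda)=w_0$ and
$$
\|F\|_{H^2}\le\sqrt{2\sigma}\,\|w_0\|+2\sigma\|w\|_{L^2}\le M\sqrt\sigma\,\|w_0\|.
$$
Hence $F=\Theta f$ with $\|f\|_{H^2}=\|F\|_{H^2}$. It follows that $w_0=\Theta(\lambda)f(\lambda)$, where
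$$
\|f(\lambda)\|\le(2\sigma)^{-1/2}\|f\|_{H^2}\le M\|w_0\|.
$$

It remains to show that $\Theta(\lambda)$ is injective. If $\Theta(\lambda)v=0$, then $\Theta(\zeta)v/(\zeta-\lambda)$ lies in $\mathfrak M$, and so it equals $\Theta f$ with $f\in H^2$. The boundary values give $v=(\zeta-\lambda)f(\zeta)$, whence $v=0$.
\end{proof}

The next lemma attaches a sign to each point of the imaginary axis.

\begin{lem}\label{lem:sign}
There are $\delta,M>0$ such that for each $\tau\in\R$ there is a sign $\varsigma=\pm1$ with the following properties for all $\lambda\in\C^+$ with $|\lambda-i\tau|<\delta$:
\begin{enumerate}
\item $\varsigma[w,w]\ge-M(\re\lambda)\|w\|^2$ for $w\in\G(\lambda)$.
\item If $\varsigma=1$, then the projection $(u,y)\mapsto u$ maps $\G(\lambda)$ onto $\U$, and $\|u\|\ge\|w\|/2$ on $\G(\lambda)$. If $\varsigma=-1$, the same holds with $y$ and $\Y$.
\end{enumerate}
\end{lem}

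\begin{proof}
On $V$, consider $Q:=\|z-i\tau x\|^2+\|w\|^2$. On the set where $\|x\|=1$ and $Q\le c/3$, inequality \eqref{eq:H} gives $|[x,x]|\ge2c/3$.

The sign of $[x,x]$ is constant on this set. Otherwise, take two of its elements with opposite signs, and multiply one of them by a unimodular constant so that their states satisfy $\re[x_+,Jx_-]\ge0$. Their combinations with coefficients $\cos\theta$ and $\sin\theta$, $0\le\theta\le\pi/2$, have $\|x\|\ge1$ and $Q\le2c/3$. One of these combinations has $[x,x]=0$, contradicting \eqref{eq:H}.

Let $\varsigma$ be this sign, chosen arbitrarily if the set is empty. Then on all of $V$,
$$
\frac{2c}3\|x\|^2\le\varsigma[x,x]+\frac6c\,Q.
$$
Put $r:=z-\lambda x$ and $K:=12/c$. If $\delta$ is small, depending only on $c$, then for every $\lambda\in\C$ with $|\lambda-i\tau|<\delta$,
$$
\frac c3\|x\|^2\le\varsigma[x,x]+K\big(\|r\|^2+\|w\|^2\big).
$$
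We also require $2K\delta\le\frac12$. With $\sigma:=\re\lambda\ne0$, \eqref{eq:green} gives $2\sigma[x,x]=[w,w]-2\re[r,x]$. Therefore
\begin{equation}\label{eq:local}
\frac{2c|\sigma|}3\|x\|^2\le\varsigma\operatorname{sgn}(\sigma)[w,w]+2\|r\|\|x\|+2K|\sigma|\big(\|r\|^2+\|w\|^2\big).
\end{equation}
Taking $r=0$ and $\sigma>0$ gives assertion one and the norm bounds in assertion two.

Now let $\varsigma\sigma>0$. Taking $u=0$ in \eqref{eq:local} shows that $\lambda-A$ is bounded below. Taking $y=0$ in \eqref{eq:local} at the point $-\overline\lambda$ shows that $\overline\lambda-A^*$ is bounded below. Hence $\lambda\in\rho(A)$.

Thus, for $\lambda\in\C^+$ in the disk, we have $\lambda\in\rho(A)$ if $\varsigma=1$, and $-\lambda\in\rho(A^*)$ if $\varsigma=-1$. The surjectivity follows from \eqref{eq:res} for $S$ and for $S^*$, respectively.
\end{proof}

\begin{proof}[Proof that (2) implies (3) in Theorem \ref{thm:unique}]
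Write $\Theta=(\Theta_u,\Theta_y)$. For large $\re\lambda$, the space $\G(\lambda)$ is the graph of the bounded function $\varphi$. By Lemma \ref{lem:theta}, $\Theta_u$ has a bounded inverse on a right half-plane, and $\Theta_y=\varphi\Theta_u$ there. In particular, we may take $\U'=\U$.

On $i\R$, put $D:=\Theta_u^*\Theta_u-\Theta_y^*\Theta_y$ and $P:=\frac12(1+|D|)$. Since $\Theta^*\Theta=1$, we have $\frac12\le P\le1$, and $P$ dominates both $\Theta_u^*\Theta_u$ and $\Theta_y^*\Theta_y$. Take $\Psi$ from (F2) and define
$$
\varphi_1:=\Theta_y\Psi^{-1},\qquad\varphi_2:=\Theta_u\Psi^{-1}.
$$
These are Schur functions which satisfy (a). Lemma \ref{lem:theta} gives (b).

Fix $\tau$, and suppose that its sign in Lemma \ref{lem:sign} is $+1$. Then $D\ge0$ a.e.\ on the diameter $i(\tau-\delta,\tau+\delta)$. There $P=\Theta_u^*\Theta_u$, so $\varphi_2$ has isometric boundary values. By Lemmas \ref{lem:theta} and \ref{lem:sign}, $\varphi_2$ is invertible on the right half-disk, with $\|\varphi_2^{-1}\|\le M$ and $M$ independent of $\tau$. Both $\varphi_2$ and $\varphi_2^*$ have strong boundary limits a.e., so the boundary values are unitary.

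By Morera's theorem, $(\varphi_2(-\overline\lambda)^*)^{-1}$ continues $\varphi_2$ analytically to the full disk, with norm at most $M$. Since $\|\varphi_2(i\tau)\|\le1$, the Schwarz lemma reduces this bound to $2$ on a smaller disk whose radius is independent of $\tau$. If the sign is $-1$, the same argument applies to $\varphi_1$. This proves (c), after decreasing $\delta$.
\end{proof}

\subsection{From a factorization to the Hautus inequality}\label{sec:cascade}

\begin{proof}[Proof that (3) implies (2) in Theorem \ref{thm:unique}]
For $j=1,2$, let $S_j$ be the simple conservative realization of $\varphi_j$ on a Hilbert space $\X_j$ given by \cite[Thm.\ 1.1]{BKS}. In this proof, subscripts $1$ and $2$ refer to these two nodes. Let $\X:=\X_1\oplus\X_2$, with $[x,x]:=\|x_1\|^2-\|x_2\|^2$. We drive both systems with the same input $v$, and call their outputs $y$ and $u$, respectively.

\emph{Step 1: the realization.} By (a), the input/output map of $S_2$ on $L^2(0,t;\U)$ has a causal inverse, bounded locally uniformly in $t$. Hence $x(0)$ and $u$ determine $v$, and then $x(t)$ and $y$. This defines a well-posed linear system on $\X$ with input $u$, output $y$ and transfer function $\varphi_1\varphi_2^{-1}=\varphi$.

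Subtracting the energy balances of $S_1$ and $S_2$ shows that its operators $\Sigma_t$ are isometric. They are also surjective. Indeed, $x_1(t)$ and $y$ determine $x_1(0)$ and $v$. Since the adjoint of the input/output map of $S_2$ is invertible, $x_2(t)$ and $v$ then determine $u$ and $x_2(0)$.

By Lemma \ref{lem:gen} we obtain a conservative realization $S$ of $\varphi$. By \eqref{eq:res}, every element of its graph $V$ is the Laplace transform $(\alpha\widehat x-x(0),\widehat x,\widehat w)$ of a trajectory at a fixed large $\alpha$. So for each $(z,x,(u,y))\in V$ there is a $v\in\U$ with
$$
(z_1,x_1,(v,y))\in V_1\quad\text{and}\quad(z_2,x_2,(v,u))\in V_2.
$$

\emph{Step 2: the inequality.} Suppose that \eqref{eq:H} fails for every $c>0$. Take a sequence as in \eqref{eq:seq}, with corresponding vectors $v_n$, and write $\lambda_n=\sigma_n+i\tau_n$. Then $\|x_{j,n}\|^2\to\frac12$ for $j=1,2$. By Lemma \ref{lem:seq}, we may assume that $\sigma_n$ converges to some $\sigma$. Identity \eqref{eq:green} for $S_1$ gives $\|v_n\|^2\to\sigma$.

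Suppose that $\sigma>0$. For a conservative node on a Hilbert space, \eqref{eq:green} and \eqref{eq:eig} give $\|k_\lambda\|^2\le1/(2\re\lambda)$ on $\C^+$. Hence \eqref{eq:res} yields $\varphi_j(\lambda_n)v_n\to0$ for $j=1,2$. By (b), $v_n\to0$, a contradiction. So $\sigma=0$, and consequently
$$
v_n\to0\quad\text{and}\quad z_n-i\tau_nx_n\to0.
$$

By (c), after passing to a subsequence, the same function $\varphi_j$ is regular on all the disks $|\lambda-i\tau_n|<\delta$. Form the orthogonal sum over $n$ of the nodes obtained from $S_j$ by replacing $z$ with $z-i\tau_nx$. This is a simple conservative node on a Hilbert space. Its transfer function $\bigoplus_n\varphi_j(\cdot+i\tau_n)$ is regular on $|\lambda|<\delta$. By (F3), zero lies in the resolvent set of its main operator. Now \eqref{eq:res} gives, with $M$ independent of $n$,
$$
\|x_{j,n}\|\le M\big(\|z_{j,n}-i\tau_nx_{j,n}\|+\|v_n\|\big)\to0.
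$$
This contradicts $\|x_{j,n}\|^2\to\frac12$, and the proof of Theorem \ref{thm:unique} is complete.
\end{proof}

\section{Recovering the Hilbert and Pontryagin space cases}\label{sec:recover}

For a Schur function, condition (3) of Theorem \ref{thm:unique} holds with $\varphi_2=1$. The model of \cite{BKS} is therefore the only simple conservative realization, even when \krein\ state spaces are admitted.

A generalized Schur function has a \krein--Langer factorization $\varphi=\varphi_1\varphi_2^{-1}$, where $\varphi_1$ is a Schur function, $\varphi_2$ is a finite Blaschke--Potapov product, and $\ker\varphi_1(\lambda)\cap\ker\varphi_2(\lambda)=\{0\}$ on $\C^+$; see \cite[\S4.2]{ADRS}. Conditions (a) and (c) are then clear. Condition (b) follows by compactness, because $\varphi_2(\lambda)$ is Fredholm on $\C^+$ and uniformly invertible outside a compact subset. So this case is covered as well, and condition (3) extends the \krein--Langer factorization to its natural limit for the uniqueness problem.

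For rational functions the criterion is very simple.

\begin{cor}
A proper rational scalar function $\varphi$ has a unique simple conservative realization, up to unitary similarity, if and only if $|\varphi|-1$ does not change sign on $i\R$.
\end{cor}

\begin{proof}
By (c), each point of $i\R$ has a neighborhood in $i\R$ on which either $|\varphi|\le1$ or $|\varphi|\ge1$. For a rational function this rules out a change of sign.

Conversely, if $|\varphi|\le1$ on $i\R$, let $\varphi_2$ be the Blaschke product formed from the poles of $\varphi$ in $\C^+$, and put $\varphi_1:=\varphi\varphi_2$. If $|\varphi|\ge1$ on $i\R$, let $\varphi_1$ be the Blaschke product formed from the zeros of $\varphi$ in $\C^+$, and put $\varphi_2:=\varphi_1/\varphi$. In both cases (a)--(c) hold.
\end{proof}

For real $a$, the function $1/(\lambda+a)$ thus has one simple conservative realization if $|a|\ge1$, and a continuum of them if $|a|<1$. The final example shows that neither a finite index nor a spectral gap is needed for uniqueness.

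\begin{ex}
Let $\varphi_1$ and $\varphi_2$ be the scalar outer functions whose moduli equal $\frac12$ on $i[1,2]$ and on $i[-2,-1]$, respectively, and equal $1$ elsewhere on $i\R$. Conditions (a)--(c) hold, so $\varphi:=\varphi_1/\varphi_2$ has a unique simple conservative realization.

Neither $\varphi$ nor $1/\varphi$ is contractive on $i\R$. By the \krein--Langer theorem, $K_s$ and hence $q$ have infinitely many squares of each sign.

Both $\varphi_j$ are analytic at infinity and unimodular on $i\R$ near infinity. By \cite[Thm.\ VI.4.1]{NF}, the nodes $S_j$ are bounded operators, and so is the realization in \S\ref{sec:cascade}. Its input and output spaces are one-dimensional, so its bilateral input map is Hilbert--Schmidt for large $\omega$. The Gram operator of $q$ on $E$ is therefore compact, and its spectrum accumulates at zero from both sides. By \cite{Ha,CG}, the form $q$ has inequivalent \krein\ space completions. Only one of them carries a conservative realization of $\varphi$.
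\end{ex}

\end{document}
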